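\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\ldim}{\un{\dim}}
\newcommand{\udim}{\ov{\dim}}
\newcommand{\dimh}{\dim_{\mathcal H}}
\newcommand{\dimp}{\dim_{\mathcal P}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\title[Occupation measure of general subordinators]{Multifractal analysis for the occupation measure of general subordinators and transient L\'evy processes}
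\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the multifractal spectra of the occupation measure of an arbitrary subordinator, hence of the local time of any Markov process at a regular point, and of every isotropic L\'evy process in dimension $d\ge3$. No scaling assumption is made on the L\'evy measure. Both the lower and the upper local dimensions are treated, in space and in time, almost surely for all exponents at once. The lower local dimension, which is constant in the stable case, has in general the spectrum $h(1-2\delta(h))$, where $\delta(h)$ is an upper logarithmic density of the scales at which the Laplace exponent lies below $\lambda^h$. We also characterize the functions that arise as such spectra. The proof relies on a family of Poisson multiplicative martingales which insert prescribed jumps on both sides of a point.
\end{abstract}

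\maketitle

\section{Introduction}

Let $X$ be a process with values in $\R^d$. Its occupation measure
$$\mu(A)=\int_0^1\mathbf 1_A(X_t)\,dt$$
lives on the closed range of $X$, and the decay of $\mu(B(x,r))$ records how the path enters and leaves small balls. For subordinators $\mu$ has a second meaning, since the local time of a Markov process at a point is the occupation measure of its inverse.

The multifractal analysis of $\mu$ was begun by Hu and Taylor \cite{HT1} for stable subordinators. It was continued at the logarithmic scale in \cite{ST,Ma,DPRZ}, for general subordinators in \cite{HT2}, and for increasing Markov processes of variable index by Seuret and Yang \cite{SY}. For the H\"older regularity of the paths, Jaffard \cite{Ja} obtained the spectrum of a general L\'evy process, and a single index determines it. In this article we obtain the corresponding general result for $\mu$. Here the indices are not enough: the spectra depend on the way the L\'evy measure is distributed among the scales.

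We work with the following processes.

\begin{definition}\label{def1}
Let $X$ be a L\'evy process in $\R^d$ with L\'evy measure $\Pi$, neither zero nor compound Poisson.
\begin{itemize}
\item $X$ is of \emph{type} (S) if it is a subordinator. Then $\kappa=1$ and $a$ is its drift.
\item $X$ is of \emph{type} (T) if it is symmetric and, for some $C,\eta>0$,
\begin{equation}\label{T}
\pp\Big(\inf_{0\le t\le1}|y+X_t|\le r\Big)\le C\,(r/|y|)^\eta\qquad (y\neq0,\ 0<r\le1).
\end{equation}
Then $\kappa=2$ and $a$ is the trace of its Gaussian covariance.
\end{itemize}
In both cases we set
$$\Psi(\lambda)=a\lambda^\kappa+\int\min(1,|\lambda y|^\kappa)\,\Pi(dy),\qquad \ov\Pi(r)=\Pi(\{|y|\ge r\}).$$
\end{definition}

For a subordinator, $\Psi$ is comparable to the Laplace exponent. A compound Poisson process is left out only because $\mu$ is then a finite sum of atoms. Type (T) is a large class.

\begin{pro}\label{iso}
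An isotropic L\'evy process in $\R^d$, neither zero nor compound Poisson, is of type {\rm(T)} when $d\ge3$. The same holds for $d=2$ if $\Psi(b\lambda)\le Cb^\alpha\Psi(\lambda)$ for some $\alpha<2$ and all $b,\lambda\ge1$.
\end{pro}

\begin{definition}
For $x\in\supp\mu$, the lower and upper local dimensions $\ldim(\mu,x)$ and $\udim(\mu,x)$ are the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\downarrow0$. For an open set $\cO\subset\R^d$, put
$$\un E_\mu(\cO,h)=\{x\in\cO\cap\supp\mu:\ldim(\mu,x)=h\},\quad \un d_\mu(\cO,h)=\dimh\un E_\mu(\cO,h),$$
where $\dimh\emptyset=-\infty$. For an open interval $I\subset(0,1)$, put
$$\un d^{\,t}_\mu(I,h)=\dimh\{t\in I:\ldim(\mu,X_t)=h\}.$$
These are the \emph{space} and \emph{time} lower spectra. The objects $\ov E_\mu$, $\ov d_\mu$ and $\ov d^{\,t}_\mu$ are defined in the same way from $\udim$.
\end{definition}

For an $\alpha$-stable subordinator, Hu and Taylor \cite{HT1} proved that the lower local dimension is $\alpha$ everywhere on the support, and that
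\begin{equation}\label{stable}
\ov d_\mu(\cO,h)=\alpha\Big(\frac{2\alpha}h-1\Big),\qquad \alpha\le h\le2\alpha .
\end{equation}
In \cite{SY} the upper spectrum is a supremum of such curves, and the lower local dimension is the local index. Both papers compute the spectrum in time and carry it to space by the identity $\dimh X(E)=\alpha\dimh E$, or by a local form of it. As observed in \cite{HT2} and recalled in \cite{SY}, no such identity is available when $\Psi$ oscillates between different powers. To our knowledge, the space spectra have remained unknown in that case. We have not been able to consult the full text of \cite{HT2}, and for subordinators we claim no priority for the range of the upper local dimension or for the time upper spectrum.

Introduce the indices
$$\sigma=\liminf_{\lambda\to\infty}\frac{\log\Psi(\lambda)}{\log\lambda},\quad \beta=\limsup_{\lambda\to\infty}\frac{\log\Psi(\lambda)}{\log\lambda},\quad \beta_0=\limsup_{r\to0}\frac{\log^+\ov\Pi(r)}{\log(1/r)} .$$
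One has $\beta_0\le\beta$, with equality when $a=0$. The key quantity is the proportion of scales at which $\Psi$ lies below a given power:
$$\Delta(g)=\limsup_{R\to\infty}\frac1{\ln R}\int_1^R\mathbf 1_{\{\Psi(\lambda)<\lambda^g\}}\frac{d\lambda}\lambda,\qquad \delta(h)=\sup_{g<h}\Delta(g).$$
The function $\delta$ is non-decreasing and left-continuous. It vanishes for $h\le\sigma$ and equals $1$ for $h>\beta$. We set
$$\sigma^*=\max\{h:\delta(h)\le1/2\}\in[\sigma,\beta],\qquad \beta^*=\max(\beta,2\beta_0).$$
Thus $\sigma^*$ is a median index of $\Psi$. From now on $X$ is of type (S) or (T). We begin with the values taken by the local dimensions.

\begin{theo}\label{th1}
With probability $1$,
\begin{align*}
\{\ldim(\mu,x):x\in\supp\mu\}&=[\sigma,\sigma^*],\\
\{\udim(\mu,x):x\in\supp\mu\}&=[\beta,\beta^*].
\end{align*}
If $\sigma<\beta$, then $\ldim(\mu,x)<\udim(\mu,x)$ at every $x\in\supp\mu$.
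\end{theo}

The next two theorems are our main results.

\begin{theo}\label{th2}
With probability $1$, for every open set $\cO$ meeting $\supp\mu$ and every $h\in[\sigma,\sigma^*]$,
$$\un d_\mu(\cO,h)=h\,\big(1-2\delta(h)\big).$$
\end{theo}

The formula can be read as follows. On a stretch of scales where $\Psi(\lambda)<\lambda^h$, a typical ball carries too much mass. A point of lower dimension $h$ must be cut off from the rest of the path by one large jump on each side, and each of these jumps has a cost proportional to the length of the stretch. The total cost can be paid exactly when such stretches fill at most half of the scales.

\begin{theo}\label{th3}
With probability $1$, for every open set $\cO$ meeting $\supp\mu$, one has $\ov d_\mu(\cO,\beta)=\sigma$, and for every $h\in(\beta,2\beta_0]$,
$$\ov d_\mu(\cO,h)=D(h):=\limsup_{r\to0}\ \inf_{0<\rho\le r}\frac{\log\Big(r^h\,\ov\Pi(r)^2\max\big(1,r^h\Psi(1/\rho)\big)\Big)}{\log(1/\rho)} .$$
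Moreover $\ov E_\mu(\cO,h)$ has packing dimension $\beta$ for every $h\in[\beta,\beta^*]$.
\end{theo}

Here $r^h\ov\Pi(r)^2$ counts the pairs of jumps larger than $r$ that occur within time $r^h$ of each other. The other factor counts the balls of radius $\rho$ needed to cover the path between two such jumps. In the stable case the optimal radius is $\rho=r^{h/\alpha}$, which gives \eqref{stable}.

The time spectra are simpler.

\begin{theo}\label{th4}
With probability $1$, for every non-empty open interval $I\subset(0,1)$, one has $\ov d^{\,t}_\mu(I,\beta)=1$ and
$$\un d^{\,t}_\mu(I,h)=1-2\delta(h)\ \ (\sigma\le h\le\sigma^*),\qquad \ov d^{\,t}_\mu(I,h)=\frac{2\beta_0}h-1\ \ (\beta<h\le2\beta_0).$$
\end{theo}

\begin{cor}\label{cor}
Let $L$ be the local time of a Borel right Markov process at its starting point, assumed regular for itself. Theorems \ref{th1}, \ref{th2} and \ref{th3} hold for the measure $dL$. In their statements $\Pi$ is the law of the finite excursion lengths under the It\^o measure, and one may take $\Psi(\lambda)=1/\E\int_0^\infty e^{-\lambda t}dL_t$.
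\end{cor}

Our last result describes the lower spectra that can occur.

\begin{theo}\label{th5}
Let $0<h_0\le h_1<1$ and $f:[h_0,h_1]\to[0,\infty)$. There is a subordinator with $\sigma=h_0$, $\sigma^*=h_1$ and $\un d_\mu(\cO,\cdot)=f$ on $[h_0,h_1]$ if and only if $f(h_0)=h_0$, $f$ is left-continuous, and
$$h\longmapsto\frac{f(h)+h}{1-h}\quad\text{is non-increasing.}$$
The subordinator can then be chosen with $\beta=h_1$.
\end{theo}

In particular the spectrum is not determined by $\sigma$ and $\beta$. It need not be concave, and it may have a dense set of discontinuities.

\begin{remark}
Condition \eqref{T} cannot simply be dropped. For linear Brownian motion $\sigma=2$, while $\mu$ has local dimension $1$ at the origin. Processes which return often to small balls are not treated here.
\end{remark}

That a point of small mass lies between two large jumps is the mechanism used in \cite{HT1,SY}. For the lower spectrum we have to count such configurations at all scales together, since one jump may serve many scales. For the lower bounds we replace Cantor constructions by multiplicative martingales in the sense of Kahane \cite{Ka}, built from the Poisson measure of the jumps, as are the products of Barral and Mandelbrot \cite{BM}. They are studied under the Peyri\`ere measure \cite{KP}. The idea of controlling an uncountable family of inhomogeneous martingales on one event is taken from Attia and Barral \cite{AB}.

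The paper is organized as follows. Section \ref{sec2} gathers covering properties of the paths, and Section \ref{sec3} deals with the local dimensions. Section \ref{sec4} states a general result (Theorem \ref{th6}) and deduces from it the lower bounds in Theorems \ref{th2}--\ref{th4}. The upper bounds are obtained in Section \ref{sec5}, and Theorem \ref{th6} is proved in Section \ref{sec6}. Section \ref{sec7} contains the proofs of Theorem \ref{th5}, Corollary \ref{cor} and Proposition \ref{iso}.

\section{Preliminaries}\label{sec2}

Logarithms are in base $2$. Constants $c,C$ may depend on the law of $X$ and on fixed parameters. Almost sure statements involving parameters such as $\e$ or $g$ are used for all their rational values at once. For $u\ge0$ put
$$\f(u)=\log\Psi(2^u),\qquad p(u)=\log\ov\Pi(2^{-u}),\qquad \Lambda_g=\{u\ge0:\f(u)<gu\}.$$
Since $\Psi$ is non-decreasing and $\Psi(\lambda)/\lambda^\kappa$ is non-increasing, $\f$ is non-decreasing and $\kappa$-Lipschitz. Also $\f(u)\to\infty$ and $p\le\f$. In this notation $\Delta(g)$ is the upper density of $\Lambda_g$, and $D(h)=\limsup_{u\to\infty}D_u(h)$, where
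$$D_u(h)=\inf_{v\ge u}\frac{2p(u)-hu+(\f(v)-hu)_+}{v}.$$
Changing $\f$ and $p$ by $o(u)$ affects neither $\delta$ nor $D$.

If $g>\sigma$, the set $\Lambda_g$ is unbounded, and $|\Lambda_g\cap[0,v]|/v$ does not increase outside $\Lambda_g$. So there is a sequence $v_k\ge k$ such that
\begin{equation}\label{vk}
\f(v_k)\le gv_k,\qquad |\Lambda_g\cap[0,v_k]|/v_k\to\Delta(g).
\end{equation}

We use two classical facts. The first is Pruitt's estimates \cite{Pr} (see also \cite{Sc}), which for subordinators and symmetric processes read
\begin{equation}\label{pruitt}
\pp\Big(\sup_{s\le t}|X_s|\ge r\Big)\le Ct\Psi(1/r),\qquad \pp\Big(\sup_{s\le t}|X_s|\le r\Big)\le\frac C{t\Psi(1/r)} .
\end{equation}
For the second, extend $X$ to negative times with stationary independent increments. Let $\cN$ be the Poisson process of its jumps, with intensity $\mathfrak m=dt\otimes\Pi$. The Mecke formula \cite[Theorem 4.4]{LP} says that for $F\ge0$,
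\begin{equation}\label{mecke}
\E\sum_{\substack{z_1,\dots,z_k\in\cN\\ \text{distinct}}}F(z_1,\dots,z_k,\cN)=\int\E\,F\big(z_1,\dots,z_k,\cN\cup\{z_1,\dots,z_k\}\big)\,d\mathfrak m^{\otimes k}.
\end{equation}

Let $\cK=[0,\infty)$ for type (S) and $\cK=\R^d$ for type (T). The increments and the jumps of $X$ lie in the cone $\cK$, and in both cases \eqref{T} holds for all $y\in\cK\setminus\{0\}$. We write $\cD_L$ for the family of dyadic intervals of length $2^{-L}$ in $[0,1]$. A time $t\in(0,1)$ is \emph{regular} if $X$ is continuous at $t$.

The next two lemmas are covering principles in the spirit of Hawkes and Pruitt \cite{HP}.

\begin{lem}\label{split}
For $\e>0$ there is an integer $K=K(\e)$ such that, almost surely, the following holds for all large real $u$.
\begin{enumerate}
\item Every interval of $[0,1]$ of length at most $2^{-\f(u)-\e u}$ splits into at most $K$ intervals on each of which $X$ has oscillation at most $2^{-u}$. Hence the image of an interval of length $\tau$ is covered by $K(1+\tau2^{\f(u)+\e u})$ sets of diameter at most $2^{-u}$.
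\item Let $t$ be regular and $\tau\le\min(2^{-\f(u)-\e u},t,1-t)$. If $\mu(B(X_t,3K2^{-u}))<\tau$, then $X$ has a jump of size at least $2^{-u}$ in each of $[t-\tau,t)$ and $(t,t+\tau]$.
\end{enumerate}
\end{lem}

\begin{proof}
For an integer $n$, cover $[0,1]$ by at most $C2^{(2+\e)n}$ consecutive intervals of length $t_n=2^{-\f(n)-\e n/2}$. Starting from the left end of one of them, mark the successive times at which $X$ is at distance at least $2^{-n-1}$ from its position at the previous mark. By \eqref{pruitt} and the strong Markov property, the interval contains $k$ marks with probability at most $(C2^{-\e n/2})^k$. For $k$ large enough, the Borel--Cantelli lemma shows that this happens for no interval once $n$ is large. Between two marks the oscillation is at most $2^{-n}$. Take $n=\lceil u\rceil$. Since $2^{-\f(u)-\e u}\le t_n$ for large $u$, item (1) follows with $K=2k$.

If there is no jump of size at least $2^{-u}$ on one of the two sides of $t$, then by (1) the oscillation of $X$ on that side is at most $2K2^{-u}$. Thus $X$ spends a time $\tau$ in $B(X_t,3K2^{-u})$, which proves (2).
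\end{proof}

\begin{lem}\label{visits}
For $\theta\in(0,1)$ there is an integer $K'=K'(\theta)$ such that, almost surely, for all large integers $v$ and all $x\in\R^d$, the set $\{t\in[0,1]:X_t\in B(x,2^{-v})\}$ is covered
\begin{enumerate}
\item by $v^3$ intervals of $\cD_{\lceil\f(v)\rceil}$;
\item by $K'$ subintervals of $[0,1]$ on which $X$ stays in $B(x,2^{-(1-\theta)v})$.
\end{enumerate}
\end{lem}

\begin{proof}
The path on $[0,1]$ is bounded. So it suffices to consider the closed balls $Q$ of radius $r=(1+\sqrt d)2^{-v}$ centred in $2^{-v}\mathbb Z^d\cap B(0,v)$, and there are at most $C(v2^v)^d$ of them. Fix $Q$ and $R>2r$. Let $S_1$ be the entrance time in $Q$, let $T_k$ be the first time after $S_k$ when $|X-X_{S_k}|\ge R$, and let $S_{k+1}$ be the next entrance time in $Q$. The visits to $Q$ are contained in the intervals $[S_k,T_k)$. Applying \eqref{T} to $y=X_{T_k}-X_{S_k}\in\cK$ gives
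$$\pp(S_{k+1}\le1)\le\big(C(2r/R)^\eta\big)^k .$$
For (2), take $R=2^{-(1-\theta)v-1}$ and $k=K'>d/(\theta\eta)$, and use the Borel--Cantelli lemma.

For (1), take for $R$ a large multiple of $r$, so that the above bound is at most $2^{-k}$. By \eqref{pruitt} and the Markov property, each $T_k-S_k$ exceeds $Cj2^{-\f(v)}$ with probability at most $2^{-j}$. Almost surely, for large $v$, every $Q$ is therefore visited during at most $v^{5/4}$ intervals, each of length at most $Cv^{5/4}2^{-\f(v)}$.
\end{proof}

\section{Local dimensions of $\mu$: proof of Theorem \ref{th1}}\label{sec3}

That all the values in Theorem \ref{th1} are attained will follow from Section \ref{sec4}. We prove the other assertions here. By Lemma \ref{visits}, for all large integers $v$ and all $x$,
\begin{equation}\label{thick}
\mu(B(x,2^{-v}))\le v^32^{-\f(v)} .
\end{equation}
Hence $\ldim(\mu,x)\ge\sigma$ and $\udim(\mu,x)\ge\beta$ everywhere on the support.

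The support consists of the points $X_t$ with $t$ regular, together with $X_0$, $X_1$ and the points $X_{t-},X_t$ at the jump times. At these last points,
\begin{equation}\label{ends}
\ldim(\mu,x)=\sigma,\qquad\udim(\mu,x)=\beta .
\end{equation}
Indeed, by \eqref{pruitt}, almost surely $X$ stays in $B(0,2^{-n})$ up to time $2^{-\f(n)-\e n}$ for all large $n$. The same holds backwards from time $1$ and, by \eqref{mecke}, forwards and backwards from every jump time. With \eqref{thick} this gives \eqref{ends}. It remains to study the regular times.

\subsection{Double jumps at one scale}
For $g>\beta$ and an integer $u$, let $\cI_u(g)$ be the family of those $J\in\cD_{\lceil gu\rceil}$ such that two jumps of size at least $2^{-u}$ occur within distance $2^{-gu}$ of $J$.

\begin{lem}\label{one}
Almost surely, $\#\cI_u(g)\le u^22^{2p(u)-gu}$ for all large $u$. Every regular $t$ with $\udim(\mu,X_t)>g$ belongs to an interval of $\cI_u(g)$ for infinitely many $u$.
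\end{lem}

\begin{proof}
By \eqref{mecke}, $\E\#\cI_u(g)\le C2^{gu}(2^{p(u)-gu})^2$. Markov's inequality and the Borel--Cantelli lemma give the first claim. For the second, apply Lemma \ref{split}(2) with $\e<g-\beta$ and $\tau=2^{-gu}$.
\end{proof}

If $g>\beta^*$, then $\cI_u(g)$ is eventually empty. So $\udim(\mu,x)\le\beta^*$ on the support.

\subsection{Double jumps at all scales}

\begin{lem}\label{all}
Let $\sigma<g<g'$ and $\e'>0$, and let $(v_k)$ be as in \eqref{vk}. There are $\e>0$ and random families $\cJ_k$ of intervals of length $2^{-(g+\e)v_k}$ such that, almost surely,
$$\#\cJ_k\le2^{(g(1-2\Delta(g))+\e')v_k}\quad\text{for all large }k,$$
and every regular $t$ with $\ldim(\mu,X_t)>g'$ belongs to an interval of $\cJ_k$ for all large $k$.
\end{lem}

\begin{proof}
Let $j_0=\lceil2g/(g'-g)\rceil$. Choose an integer $N>j_0$ with $(2j_0+2)g/N<\e'$, and put $\e=g/N$. Write $v=v_k$, $u_j=jv/N$, $\tau_j=2^{-gu_{j+2}}$, and
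$$S=\{j:\ j_0\le j<N,\ [u_j,u_{j+1}]\cap\Lambda_g\ne\emptyset\}.$$
Then $\#S\cdot v/N\ge|\Lambda_g\cap[0,v]|-j_0v/N$. For $j\in S$ we have $\f(u_j)\le gu_{j+1}$, and hence
$$2^{-g'u_j}\le\tau_j\le2^{-\f(u_j)-\e u_j}.$$

Let $t$ be regular with $\ldim(\mu,X_t)>g'$, and let $k$ be large. By Lemma \ref{split}(2), for every $j\in S$ there is on each side of $t$ a jump of size at least $2^{-u_j}$ within distance $\tau_j$. On each side, choose one such jump for each $j$, and group the indices which have the same jump. We get two partitions of $S$, and distinct jumps attached to all their blocks. The jump of a block $b$ has size at least $2^{-u_{\min b}}$ and lies within distance $\tau_{\max b}$ of $t$.

Cover $[0,1]$ by consecutive intervals $J$ of length $\tau_{N-1}=2^{-(g+\e)v}$. Let $\cJ_k$ consist of those $J$ for which two partitions and distinct jumps with these properties exist, distances being measured from $J$. The mean number of candidate jumps for a block $b$ is at most
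$$3\,\tau_{\max b}\,2^{\f(u_{\min b})}\le3\cdot2^{-g(\max b-\min b+1)v/N}\le3\cdot2^{-g\,\#b\cdot v/N}.$$
We apply \eqref{mecke} and sum over the pairs of partitions, whose number is bounded in terms of $N$. This gives $\pp(J\in\cJ_k)\le C2^{-2g\,\#S\cdot v/N}$. Therefore
$$\E\#\cJ_k\le C\,2^{gv-2g|\Lambda_g\cap[0,v]|+(2j_0+1)gv/N}.$$
We conclude by \eqref{vk}, Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

If $h>\sigma^*$, there are $\sigma<g<g'<h$ with $\Delta(g)>1/2$. For small $\e'$ the families $\cJ_k$ are then eventually empty. So $\ldim(\mu,x)\le\sigma^*$ on the support.

\subsection{The two local dimensions differ when $\sigma<\beta$}
Suppose that both equal $h$ at some $x$. Then $\sigma<\beta\le h\le\beta^*$. Choose $\e,\theta>0$ small enough that $(h-\e)(1-2\theta)\ge\sigma+2\e$. There are arbitrarily large integers $w$ with $\f(w)\le(\sigma+\e)w$. Put $v=\lceil(1-\theta)w\rceil$. The $K'$ intervals given by Lemma \ref{visits}(2) have length at most
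$$\mu(B(x,2^{-(1-\theta)v}))\le2^{-(h-\e)(1-2\theta)w}\le2^{-\f(w)-\e w}.$$
By Lemma \ref{split}, the restriction of $\mu$ to $B(x,2^{-v})$ is carried by $KK'$ sets of diameter at most $2^{-w}$.

Let $N=2KK'+1$ and $r_j=2^{-v-j(w-v)/N}$ for $0\le j\le N$. For large $w$, each of these sets meets at most two of the $N$ annuli $B(x,r_j)\setminus B(x,r_{j+1})$. So $\mu(B(x,r_j))=\mu(B(x,r_{j+1}))$ for some $j$, whereas $\log r_{j+1}/\log r_j\ge1+\theta/(2N)$. This contradicts the convergence of $\log\mu(B(x,r))/\log r$ to $h\in(0,\infty)$.

\section{A general result to get the lower bounds (Theorems \ref{th2}, \ref{th3} and \ref{th4})}\label{sec4}

We now prescribe the jumps around a point. For $n\ge1$, let $A_n=\{y:2^{-n}\le|y|<2^{1-n}\}$. A pair $(n,m)$ stands for one jump in $A_n$ on each side of the point, at a time distance of order $2^{-m}$.

\begin{definition}
Consider a sequence $(n_i,m_i)_{i\ge1}$ of pairs of positive integers with $\Pi(A_{n_i})>0$. It may be empty, finite or infinite. Set
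$$q_i=2^{-m_i-1}\Pi(A_{n_i}),\qquad c_i=2\log(1+1/q_i),\qquad G(m)=m-\sum_{i:\,m_i\le m}c_i .$$
The sequence is a \emph{scheme} if, for all $i$,
\begin{itemize}
\item[(A1)] $n_{i+1}\ge n_i+3$ and $m_{i+1}>m_i$;
\item[(A2)] $m_i\ge i^{10}$ and $n_i\le m_i^2$;
\item[(A3)] $G(m_i)\ge\sqrt{m_i}$.
\end{itemize}
With a scheme we associate the non-decreasing functions
$$M(u)=\max\big(\f(u),\ \max\{m_i:n_i\le u\}\big),\qquad \Gamma(x)=\min\{G(m):m\in\mathbb N,\ m\ge x\}.$$
\end{definition}

By (A3), $G(m)\ge\sqrt m$ for all integers $m\ge1$. Deleting finitely many initial terms of a scheme gives a scheme, does not decrease $G$, and does not change $M(u)$ for large $u$.

\begin{theo}\label{th6}
With probability $1$, for every scheme and every non-trivial interval $I\subset(0,1)$, there is a non-empty set $F\subset I$ such that, for all $t\in F$,
\begin{equation}\label{prof}
\ldim(\mu,X_t)=\liminf_{u\to\infty}\frac{M(u)}u,\qquad\udim(\mu,X_t)=\limsup_{u\to\infty}\frac{M(u)}u ,
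\end{equation}
and such that $\dimh F\ge\liminf_{m\to\infty}\Gamma(m)/m$ and
$$\dimh X(F)\ge\liminf_{v\to\infty}\frac{\Gamma(\f(v))}v,\qquad\dimp X(F)\ge\limsup_{v\to\infty}\frac{\Gamma(\f(v))}v .$$
\end{theo}

If $\cO$ meets $\supp\mu$, then by right-continuity $X(I)\subset\cO\cap\supp\mu$ for some non-trivial interval $I$. The lower bounds in Theorems \ref{th2}--\ref{th4} are thus reduced to the deterministic problem of finding good schemes. The empty scheme has $M=\f$ and $\Gamma(x)\ge x$. It settles the value $h=\sigma$ of the lower spectra and the value $h=\beta$ of the upper spectra, including the packing dimension.

For the other values we use two elementary remarks. If $\ov\Pi(2^{-u})>2\ov\Pi(1)$, the pigeonhole principle gives an integer $1\le n\le u+1$ with
\begin{equation}\label{shell}
p(u)-\log(2u+2)\le\log\Pi(A_n)\le\f(n).
\end{equation}
Also, writing $\pi_i=\log\Pi(A_{n_i})$,
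\begin{equation}\label{cost}
c_i\le2(m_i+1-\pi_i)_++2 .
\end{equation}

\subsection{Schemes for the lower spectra}
Fix $h\in(\sigma,\sigma^*]$ and write $\delta=\delta(h)\le1/2$. Note that $0<h\le\kappa\le2$.

\smallskip\noindent\textbf{Step 1 (the scales to be protected).}
Choose $w_k\uparrow\infty$ such that $|\Lambda_{h-1/k}\cap[0,v]|\le(\delta+1/k)v$ for $v\ge w_k$. Let $\e_0$ be a continuous non-increasing function on $[w_1,\infty)$ which tends to $0$, is at least $u^{-1/20}$, and is at least $1/k$ on $[w_k,w_{k+1}]$. Put
$$\e(u)=\sup_{w_1\le w\le u}\e_0(w)\sqrt{w/u}.$$
The function $\e$ has the same properties as $\e_0$, and $\sqrt u\,\e(u)$ is non-decreasing. Set
$$e(u)=u\e(u),\qquad \ell(u)=hu-e(u),\qquad \Lambda=\{u>w_1:\f(u)<\ell(u)\}.$$
The function $e$ is non-decreasing, and $u^{19/20}\le e(u)=o(u)$. For $v\in[w_k,w_{k+1}]$ we have $\Lambda\cap[0,v]\subset\Lambda_{h-1/k}$, so
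\begin{equation}\label{dens}
|\Lambda\cap[0,v]|\le\delta v+e(v).
\end{equation}
The identity $\ell(u')-\ell(u)=(h-\e(u'))(u'-u)+(\e(u)-\e(u'))u$ shows that, for large $u\le u'$,
\begin{equation}\label{slope}
\ell(u')-\ell(u)\ge\tfrac h2(u'-u),\qquad \ell(u+1)-\ell(u)\le h-\tfrac12\e(u+1).
\end{equation}

By \eqref{dens}, the components $(s,t)$ of the open set $\Lambda$ which are far enough from $0$ satisfy $t\le3s$. At their endpoints $\f=\ell$. Call such a component \emph{long} if $h(t-s)\ge18e(t)$. There are infinitely many long components. Indeed, fix $\sigma<\sigma'<g<h$. For arbitrarily large $u$ one has $\f(u)\le\sigma'u$, and then $(\sigma'u/g,u]\subset\Lambda$. Let $(s_i,t_i)_{i\ge1}$ be the long components in increasing order, starting far enough for the estimates below to hold.

\smallskip\noindent\textbf{Step 2 (choice of the jumps).}
The definition of $\Psi$ gives $\Psi(2\lambda)\ge2^\kappa\big(\Psi(\lambda)-\ov\Pi(1/(2\lambda))\big)$. By \eqref{slope}, $\f(s_i+1)-\f(s_i)\le\kappa-\e(s_i+1)/2$. Hence
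$$\ov\Pi(2^{-s_i-1})\ge\Psi(2^{s_i})\big(1-2^{-\e(s_i+1)/2}\big).$$
By \eqref{shell} there is $n_i\le s_i+2$ such that
\begin{equation}\label{ni}
\ell(s_i)-O(\log s_i)\le\pi_i\le\f(n_i)\le\ell(s_i)+4 .
\end{equation}
We take $m_i=\lfloor ht_i-9e(t_i)\rfloor$.

Since the components are long, $m_{i+1}>hs_{i+1}\ge ht_i\ge m_i$. Also $s_{i+1}-s_i\ge9s_i^{19/20}$, so $s_i\ge ci^{20}$, and (A2) holds after deleting the first terms. From \eqref{ni} and \eqref{slope},
\begin{equation}\label{next}
\f(n_{i+1})\ge\ell(t_i)-O(\log t_i)\ge\f(n_i)+8e(t_i).
\end{equation}
As $\f$ is non-decreasing and Lipschitz, (A1) follows. Next, \eqref{cost} and \eqref{ni} give $c_i\le2h(t_i-s_i)-15e(t_i)$. With \eqref{dens} and $h\le2$ we obtain
\begin{equation}\label{Gi}
G(m_i)\ge m_i-2h|\Lambda\cap[0,t_i]|+15e(t_i)\ge h(1-2\delta)t_i+e(t_i).
\end{equation}
This implies (A3), so we have a scheme.

\smallskip\noindent\textbf{Step 3 (the function $M$).}
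Outside the long components, $\f(u)\ge(h-o(1))u$. This is clear for $u\notin\Lambda$, and in a short component $(s,t)$ one has $\f(u)\ge\ell(s)$ and $t-s=o(s)$. In a long component, $M(u)\ge m_i$ if $u\ge s_i+2$, and $M(u)\ge\ell(s_i)$ otherwise. Thus $\liminf M(u)/u\ge h$.

At $u=t_i-\sqrt{t_i}$, by \eqref{slope} and \eqref{next},
$$\f(u)<\ell(t_i)-\tfrac h2\sqrt{t_i}<\f(n_{i+1}).$$
So $n_{i+1}>u$ and $M(u)\le ht_i$. Therefore $\liminf M(u)/u=h$.

\smallskip\noindent\textbf{Step 4 (the function $\Gamma$).}
By \eqref{Gi}, $G(m_i)\ge(1-2\delta)m_i$, and hence $G(m)\ge(1-2\delta)m$ for all $m$. This is the lower bound for the time spectrum. It also gives
\begin{equation}\label{Gv}
\Gamma(\f(v))\ge\big(h(1-2\delta)-o(1)\big)v
\end{equation}
when $v$ is outside the long components.

Now let $v\in(s_i,t_i)$ and $m\ge\f(v)\ge\ell(s_i)$. If $m\ge m_i$, then $G(m)\ge(1-2\delta)m_i$. If $m<m_i$, then
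\begin{align*}
G(m)&\ge hs_i-e(s_i)-2h|\Lambda\cap[0,s_i]|\\
&\ge ht_i-e(t_i)-2h|\Lambda\cap[0,t_i]|\ \ge\ \big(h(1-2\delta)-o(1)\big)t_i .
\end{align*}
So \eqref{Gv} holds for all $v$, and Theorem \ref{th6} gives the lower bound in Theorem \ref{th2}.

\subsection{Schemes for the upper spectra}
Fix $h\in(\beta,2\beta_0]$. Let $u_i\to\infty$ be any sequence such that
\begin{equation}\label{ui}
2p(u_i)-hu_i\ge-o(u_i).
\end{equation}
By \eqref{shell}, there are $n_i\le u_i+1$ with $p(u_i)-o(u_i)\le\pi_i\le\f(n_i)$. In particular $n_i\ge hu_i/5$ for large $i$. We can therefore let $\e_i\to0$ so slowly that
$$m_i=\lfloor(h-\e_i)n_i\rfloor\quad\text{satisfies}\quad2\pi_i-m_i\ge u_i^{2/3}$$
for large $i$. Since $h>\beta$, eventually $m_i\ge\pi_i$, and then $c_i\le2(m_i-\pi_i)+4$ by \eqref{cost}.

Pass to a subsequence which starts far enough and is so sparse that (A1) and (A2) hold, that $\sum_{j<i}c_j\le u_i^{1/3}$, and that there are numbers $w_i$ with
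$$\f(w_i)/w_i\to\beta,\qquad m_i=o(w_i),\qquad\f(w_i)\le\sqrt{m_{i+1}} .$$
For $m_i\le m<m_{i+1}$ we then have
\begin{equation}\label{Gm}
G(m)\ge(m-m_i)+(2\pi_i-m_i)-4-u_i^{1/3}.
\end{equation}
This gives (A3). Moreover $\limsup M(u)/u=\max(\beta,\lim m_i/n_i)=h$.

For $m<m_{i+1}$ one has $G(m)\ge m-m_i$, and for $m\ge m_{i+1}$ one has $G(m)\ge\sqrt{m_{i+1}}$. Hence $\Gamma(\f(w_i))\ge\f(w_i)-m_i=(\beta-o(1))w_i$. This is the lower bound for the packing dimension.

We now make two choices of $(u_i)$. First let $p(u_i)/u_i\to\beta_0$. Then \eqref{ui} holds, which also shows that $D(h)\ge0$. Here $\pi_i\ge(\beta_0/h-o(1))m_i$. Since $2\beta_0/h-1\le1$, \eqref{Gm} gives $G(m)\ge(2\beta_0/h-1-o(1))m$. This is the lower bound for the time spectrum.

Second, let $D_{u_i}(h)\to D(h)$. Taking $v=u_i$ in the definition of $D_{u_i}(h)$ gives \eqref{ui}. Let $v$ be large and $m\ge\f(v)$, say $m_i\le m<m_{i+1}$, and put $w=\max(v,u_i)$. Since $m_i\le h(u_i+1)$ and $\f(u_i)<hu_i$, we have $m-m_i\ge(\f(w)-hu_i)_+-h$. By \eqref{Gm},
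$$G(m)\ge2p(u_i)-hu_i+(\f(w)-hu_i)_+-o(u_i)\ge\big(D(h)-o(1)\big)w .$$
As $G\ge0$ and $w\ge v$, it follows that $\liminf\Gamma(\f(v))/v\ge D(h)$. This is the lower bound in Theorem \ref{th3}.

\section{Proof of Theorems \ref{th2}, \ref{th3} and \ref{th4}: upper bounds}\label{sec5}

By Lemma \ref{split}, for all large $v$ the support of $\mu$ is covered by $K(1+2^{\f(v)+\e v})$ sets of diameter at most $2^{-v}$. So its Hausdorff dimension is at most $\sigma$ and its packing dimension is at most $\beta$. This gives the packing bound. It also settles $h=\sigma$ for the lower spectra and $h=\beta$ for the upper spectra. For the other values of $h$, only regular times matter, by \eqref{ends}.

\smallskip
Let $h\in(\sigma,\sigma^*]$, and apply Lemma \ref{all} with $\sigma<g<g'<h$. Every time $t$ with $\ldim(\mu,X_t)=h$ is covered by $\cJ_k$ for all large $k$. The intervals of $\cJ_k$ have length at most $2^{-gv_k}$, so
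$$\un d^{\,t}_\mu(I,h)\le1-2\Delta(g)+\e'/g .$$
By \eqref{vk} their length is also at most $2^{-\f(v_k)-\e v_k}$. The image of each of them is thus covered by $K$ sets of diameter at most $2^{-v_k}$, and
$$\un d_\mu(\cO,h)\le g(1-2\Delta(g))+\e' .$$
It remains to let $\e'\downarrow0$ and $g\uparrow h$.

\smallskip
Let $h\in(\beta,2\beta_0]$ and $\beta<g<h$. By Lemma \ref{one}, every time $t$ with $\udim(\mu,X_t)=h$ is covered by $\cI_u(g)$ for infinitely many $u$. The series $\sum_uu^22^{2p(u)-gu}2^{-sgu}$ converges for $s>2\beta_0/g-1$. So $\ov d^{\,t}_\mu(I,h)\le2\beta_0/g-1$, and we let $g\uparrow h$.

Next let $s>D(g)+2\e$. For each large integer $u$ there is $v\ge u$ such that
$$2p(u)-gu+(\f(v)-gu)_+\le(s-2\e)v .$$
By Lemmas \ref{split} and \ref{one}, the images of the intervals of $\cI_u(g)$ are covered by at most
$$2Ku^2\,2^{2p(u)-gu+(\f(v)-gu)_++\e v}$$
sets of diameter at most $2^{-v}$. The sum of the $s$-th powers of these diameters is at most $2Ku^22^{-\e u}$, which is summable in $u$. Hence $\ov d_\mu(\cO,h)\le D(g)$. Finally $D(g)\le D(h)+2(h-g)$, because $v\ge u$ in the definition of $D_u$. Letting $g\uparrow h$ ends the proof of the upper bounds.

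\section{Proof of Theorem \ref{th6}}\label{sec6}

\subsection{Construction of the measures}
Fix a scheme. For $t\in[0,1]$, let $N_i^\pm(t)$ be the number of jumps of $X$ with value in $A_{n_i}$ occurring in the time interval $t\pm(2^{-m_i-1},2^{-m_i}]$. These are two independent Poisson variables of mean $q_i$. Put
$$W_i(t)=\frac{N_i^+(t)N_i^-(t)}{q_i^2},\qquad\nu_L(dt)=\prod_{i:\,m_i\le L}W_i(t)\,dt\quad\text{on }[0,1].$$
Then $\E W_i(t)=1$ and $\E W_i(t)^2=2^{c_i}$. The processes $W_i$ are independent, since the sets $A_{n_i}$ are disjoint. The variables $W_i(s)$ and $W_i(t)$ are independent when $|s-t|>2^{1-m_i}$.

For a signed measure $\rho$, write $\|\rho\|_L^2=\sum_{J\in\cD_L}\rho(J)^2$. The Cauchy--Schwarz inequality gives, for all $L'$,
\begin{equation}\label{L2}
\E\|\nu_L\|_L^2\le2^{-G(L)},\qquad\E\|\nu_L-\nu_{L-1}\|_{L'}^2\le4\cdot2^{-G(L)} .
\end{equation}
For the second bound, note that $\nu_L=\nu_{L-1}$ unless $L=m_l$ for some $l$. In that case the expectation equals
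$$\sum_{J\in\cD_{L'}}\iint_{J^2}\operatorname{Cov}(W_l(s),W_l(t))\prod_{i<l}\E[W_i(s)W_i(t)]\,ds\,dt .$$
The integrand is at most $2^{L-G(L)}$, and it vanishes for $|s-t|>2^{1-L}$.

The measure $\nu_L$ and the number $G(L)$ depend only on the terms of the scheme with $m_i\le L$. By (A2), the number of possible such initial parts is at most
\begin{equation}\label{entropy}
(L^3+1)^{L^{1/10}}\le2^{L^{1/9}}\qquad(L\text{ large}).
\end{equation}
We apply Markov's inequality to \eqref{L2}, and sum over these initial parts and over $L'\le L$. By the Borel--Cantelli lemma, almost surely there is $L_0$ such that, \emph{for every scheme}, every $L\ge L_0$ and every $L'\le L$,
\begin{equation}\label{unif}
\max\big(\|\nu_L\|_L^2,\ \|\nu_L-\nu_{L-1}\|_{L'}^2\big)\le2^{-G(L)+L^{1/5}}\le2^{-\sqrt L/2}.
\end{equation}
So $\nu_L(J)$ converges to a limit $\nu(J)$ for each dyadic interval $J$. For $L\ge L_0$ and $L'\le L$,
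\begin{equation}\label{tail}
\|\nu-\nu_L\|_{L'}\le\gamma_L:=\sum_{m>L}2^{-\sqrt m/4}.
\end{equation}
For $\theta\in(0,1)$ and $m\ge L$, one has $G(m)\ge(1-\theta)\Gamma(L)+\theta\sqrt m$. Thus \eqref{unif} also yields
\begin{equation}\label{energy}
\|\nu\|_L^2\le\Big(\sum_{m\ge L}2^{-(G(m)-m^{1/5})/2}\Big)^2\le C_\theta\,2^{-(1-\theta)\Gamma(L)} .
\end{equation}
In particular $\max_{J\in\cD_L}\nu(J)\to0$, so $\nu$ extends to a finite Borel measure on $[0,1]$ without atoms.

We may assume that $\nu(I)>0$. Indeed, take $J\in\cD_{L'}$ contained in $I$, and $L\ge\max(L_0,L')$ with $\gamma_L<|J|$. Delete from the scheme the terms with $m_i\le L$. Then $\nu_L$ is Lebesgue measure, and $\nu(J)>0$ by \eqref{tail}.

\subsection{The local dimensions of $\mu$ at $\nu$-typical times}

\begin{pro}\label{typ}
Almost surely, for every scheme, \eqref{prof} holds for $\nu$-almost every $t$.
\end{pro}

\begin{proof}
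By (A3), $m_i\ge c_i\ge2(m_i-\f(n_i))$. So $m_i\le2\f(n_i)$, and $M(u)\le4u+C$ for all schemes.

Fix $\e\in(0,1/2)$, and let $u$ be a large integer. Let $j$ be the last index with $n_j\le(1-\e)u$, and put
$$\tau_u=2^{-m_j},\qquad\omega_u=2^{-M(u+5)-\e u}\ge2^{-5u},$$
with $\tau_u=1$ if there is no such index. Call $t\in[0,1]$ \emph{$u$-good} if
\begin{itemize}
\item[(i)] $|X_s-X_t|\le2^{-u-2}$ whenever $|s-t|\le\omega_u$;
\item[(ii)] $|X_s-X_t|>2^{1-u}$ whenever $\tau_u<|s-t|\le1$.
\end{itemize}
This notion depends only on the terms of the scheme with $m_i\le u^3$. We claim that, uniformly over the schemes,
\begin{equation}\label{palm}
\E\,\nu_{u^3}(\{t:t\text{ is not $u$-good}\})\le Cu\,2^{-cu},\qquad c=\e\min(1,\eta).
\end{equation}

By \eqref{mecke}, weighting $\pp$ by $\prod_{m_i\le u^3}W_i(t)$ amounts to adding independent jumps to $X$, one on each side of $t$ for each $i$. Under this law, the increments to the right of $t$ are
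$$X_{t+s}-X_t=Y_s+\sum_iy_i\mathbf 1_{\{s\ge\zeta_i\}} .$$
Here $Y$ is a copy of $X$, independent of the variables $y_i\in A_{n_i}\cap\cK$ and $\zeta_i\in(2^{-m_i-1},2^{-m_i}]$. The increments $X_t-X_{t-s}$ have the same description, up to one-sided limits. So it suffices to treat the right side.

For $s\le\omega_u$, only indices with $n_i\ge u+6$ contribute to the sum. By (A1) the sum then has norm at most $2^{-u-4}$. By \eqref{pruitt}, (i) fails with probability at most $C\omega_u2^{\f(u+3)}\le C2^{-\e u}$.

The times $\zeta_i$ decrease with $i$. So for $s>\tau_u$ the sum equals $z_l=\sum_{i\ge l}y_i$ for some $l\le j$, and $j\le u$. We have $z_l\in\cK$ and, by (A1),
$$|z_l|\ge2^{-n_l-1}\ge2^{-(1-\e)u-1}.$$
By \eqref{T}, (ii) fails with probability at most $Cu2^{-\e\eta u}$. This proves \eqref{palm}.

By \eqref{entropy}, there are at most $2^{u^{1/3}}$ initial parts to consider. Hence, almost surely, for all large $u$ and all schemes, the times which are not $u$-good have $\nu_{u^3}$-measure at most $2^{-cu/2}$. Let $R_u$ be the union of the intervals of $\cD_{5u}$ that contain no $u$-good time. By \eqref{tail} and the Cauchy--Schwarz inequality,
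$$\nu(R_u)\le\nu_{u^3}(R_u)+2^{5u/2}\|\nu-\nu_{u^3}\|_{5u}\le2^{-cu/2}+2^{5u/2}\gamma_{u^3}.$$
The right side is summable in $u$.

Therefore $\nu$-almost every $t$ is, for all large $u$, within $2^{-5u}\le\omega_u$ of a $u$-good time. Properties (i) and (ii) at that time give $\omega_u\le\mu(B(X_t,2^{-u}))\le2\tau_u$. Combining this with \eqref{thick}, we get
$$2^{-M(u+5)-\e u}\le\mu(B(X_t,2^{-u}))\le u^3\,2^{-M((1-\e)u)} .$$
Since $M$ is non-decreasing and $M(u)=O(u)$, letting $\e\downarrow0$ gives \eqref{prof}.
\end{proof}

\subsection{Dimensions of $F$ and $X(F)$}
Let $F$ be the set of $t\in I$ satisfying \eqref{prof}, so that $\nu(F)>0$. Let $\tilde\nu$ be the image of $\nu$ under $X$. Take a large integer $v$, and put $L=\lceil\f(v)\rceil$. By Lemma \ref{visits}(1), the times spent in a dyadic cube $Q$ of side $2^{-v}$ are covered by $Cv^3$ intervals of $\cD_L$. Hence
\begin{align*}
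\int\tilde\nu(B(x,2^{-v}))\,\tilde\nu(dx)&\le3^d\sum_Q\tilde\nu(Q)^2\\
&\le Cv^3\sum_Q\sum_{J\in\cD_L}\nu(J\cap X^{-1}Q)^2\le Cv^3\|\nu\|_L^2 .
\end{align*}
We use \eqref{energy}, and then Markov's inequality and the Borel--Cantelli lemma for the measure $\tilde\nu$. For $\tilde\nu$-almost every $x$ and all large $v$, this gives
$$\tilde\nu(B(x,2^{-v}))\le v^6\,2^{-(1-\theta)\Gamma(\f(v))}.$$
Since $\theta$ is arbitrary, $\tilde\nu$-almost everywhere
$$\ldim(\tilde\nu,x)\ge\liminf_{v\to\infty}\frac{\Gamma(\f(v))}v,\qquad\udim(\tilde\nu,x)\ge\limsup_{v\to\infty}\frac{\Gamma(\f(v))}v .$$
An almost everywhere lower bound for the lower (respectively upper) local dimension of a measure is a lower bound for the Hausdorff (respectively packing) dimension of every set of positive measure \cite[Proposition 2.3]{Fa}. This gives the two bounds for $X(F)$. The same argument, applied to $\nu$ and $\int\nu(B(t,2^{-L}))\,\nu(dt)\le3\|\nu\|_L^2$, gives the bound for $F$. Theorem \ref{th6} is proved, and with it Theorems \ref{th1}--\ref{th4}.

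\section{Possible spectra and examples: proof of Theorem \ref{th5}}\label{sec7}

\subsection{The conditions are necessary}
By Theorem \ref{th2}, $f$ is left-continuous, $f(\sigma)=\sigma$, and $f(h)+h=2h(1-\delta(h))$. It is enough to show that
$$k(g)=\frac{g(1-\Delta(g))}{1-g}$$
is non-increasing on $(\sigma,1)$. Indeed, one then has $k\le\sigma/(1-\sigma)$, and the claim follows by taking left limits.

Let $\sigma<g<g'<1$. Let $v=v_k$ be as in \eqref{vk}, and put $v'=v(1-g)/(1-g')$. Since $\f(v)\le gv$, and $\f$ is non-decreasing and $1$-Lipschitz, the interval $(gv/g',v')$ lies in $\Lambda_{g'}$. Moreover, $u\notin\Lambda_{g'}$ implies $g'u/g\notin\Lambda_g$. Therefore
$$|[0,v']\setminus\Lambda_{g'}|\le\frac g{g'}\,|[0,v]\setminus\Lambda_g| .$$
Dividing by $v'$ and passing to the limit gives $k(g')\le k(g)$.

\subsection{The conditions are sufficient}
Now put $k(h)=(f(h)+h)/(2(1-h))$. This function is positive, non-increasing and left-continuous, and $k(h_0)=h_0/(1-h_0)$. Define
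$$\f_1(u)=\max\Big(\sup_{h_0\le h\le h_1}\min(hu,k(h)),\ \min(h_1u,u-1)\Big).$$
Then $\f_1$ is non-decreasing and $1$-Lipschitz, and $h_0u\le\f_1(u)\le h_1u$. The first inequality is an equality at $u=1/(1-h_0)$. The second is an equality outside $H=[k(h_1)/h_1,\,1/(1-h_1)]$. For $h_0<g\le h_1$, the left-continuity of $k$ gives
$$\{u>0:\f_1(u)<gu\}=\big(k(g)/g,\ 1/(1-g)\big).$$

Set $\f^*(u)=n!\,\f_1(u/n!)$ for $u\in n!\,H$ and $n$ large, and $\f^*(u)=h_1u$ elsewhere. The set $\{u:\f^*(u)<gu\}$ has upper density $1-k(g)(1-g)/g$ for $h_0<g\le h_1$. Its upper density is $0$ for $g\le h_0$ and $1$ for $g>h_1$.

Let $X$ be the driftless subordinator whose L\'evy measure puts mass $n^{-2}2^{\f^*(n)}$ at $2^{-n}$, for $n\ge1$. Then
$$\Psi(2^u)=\sum_{n\ge1}n^{-2}2^{\f^*(n)}\min(1,2^{u-n}).$$
Since $\f^*$ is non-decreasing and $1$-Lipschitz, $\f(u)=\f^*(u)+O(\log u)$. Hence $\sigma=h_0$ and $\beta=h_1$, and for $h_0<h\le h_1$,
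$$h(1-2\delta(h))=2k(h)(1-h)-h=f(h)\ge0 .$$
So $\sigma^*=h_1$, and Theorem \ref{th2} concludes the proof.

\subsection{Local times: proof of Corollary \ref{cor}}
The right-continuous inverse of $L$ is a strictly increasing subordinator, possibly killed at an independent exponential time \cite{Be}. Its L\'evy measure is $\Pi$, and its Laplace exponent is $1/\E\int_0^\infty e^{-\lambda t}dL_t$, which is comparable at infinity to the function of Definition \ref{def1}. The measure $dL$ is its occupation measure up to the killing time.

We apply Theorems \ref{th1}--\ref{th3} to the unkilled subordinator on $[0,T]$, for every integer $T$. This multiplies $\Psi$ and $\Pi$ by $T$ and changes none of the formulas. By monotonicity, killing has no effect on the local dimensions except at the last point of the support. That point satisfies \eqref{ends} for the same reason as $X_1$.

\subsection{Isotropic processes: proof of Proposition \ref{iso}}
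In both cases $\Psi(b\lambda)\le Cb^\alpha\Psi(\lambda)$ for $b,\lambda\ge1$ and some $\alpha<d$, since one can take $\alpha=2$ when $d\ge3$. Hence
$$1+\Psi(\lambda)\ge c(r\lambda)^\alpha\Psi(1/r)\qquad(0<\lambda\le1/r,\ r\le1).$$
Let $\chi(s)$ be the mean of $\cos(sz_1)$ over the unit sphere $\{|z|=1\}$. For $d\ge2$, one has $|\chi(s)|\le C\min(1,s^{-1/2})$, and $1-\chi(s)$ is comparable to $\min(1,s^2)$. So the characteristic exponent $\psi(\xi)$ of $X$ is radial and comparable to $\Psi(|\xi|)$.

Take a radial Schwartz function $w\ge0$, with $w\ge1$ on $\{|x|\le3\}$ and with Fourier transform supported in the unit ball. Let $\eta=\min(1,d-\alpha)/2$, so that $|\chi(s)|\le Cs^{-\eta}$. By Fourier inversion,
\begin{align*}
U:=\int_0^\infty e^{-t}\,\E\,w\Big(\frac{y+X_t}r\Big)dt&\le Cr^d\int_0^{1/r}\frac{\lambda^{d-1}|\chi(\lambda|y|)|}{1+\Psi(\lambda)}\,d\lambda\\
&\le\frac{C\,(r/|y|)^\eta}{\Psi(1/r)} .
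\end{align*}
By \eqref{pruitt}, once $|y+X_t|\le2r$, the process $y+X$ stays in $\{|x|\le3r\}$ for a time $c/\Psi(1/r)$ with probability at least $1/2$. Thus
$$U\ge\frac c{\Psi(1/r)}\,\pp\Big(\inf_{t\le1}|y+X_t|\le r\Big),$$
and \eqref{T} follows.

\end{document}
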